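\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\gain}{gain}

\title{Distributed Bounded-Degree Spanning Trees\\ of Optimal Cost via Global Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum-cost spanning trees with degree bounds in the \CONGEST{} model.
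Sequential algorithms attain the optimal cost and exceed each bound by only an additive constant.
In the distributed setting, no constant-factor approximation of the degree in a sublinear number of rounds was known, even without costs.

We give a randomized algorithm that finds a spanning tree of \emph{at most the optimal cost} in which each node $v$, with bound $b_v$, has degree at most $(1+\eps)b_v+2$.
It takes $(\sqrt n+D)\cdot\poly(\log n,1/\eps)$ rounds.
For polylogarithmic bounds, this gives degree $b_v+2$ in $\Ot(\sqrt n+D)$ rounds.
We also raise the randomized lower bound from $\Omt(n^{1/3})$ to $\Omt(\sqrt n+D)$, for every polylogarithmic approximation of the degree.
The round complexity is thus determined up to polylogarithmic factors.

The algorithm follows the global rounding strategy recently introduced for the distributed Santa Claus problem: while the variables outnumber the constraints, round many of them at once.
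That strategy was implemented with short cycles, which do not respect the spanning tree constraints.
We implement it with an approximate projection of a random vector.
The resulting procedure works for every matroid and accesses it only through minimum-weight basis computations.
\end{abstract}

\tableofcontents

\section{Introduction}

The distributed complexity of building a spanning tree depends on what is asked of the tree.
In a network with $n$ nodes and diameter $D$, a BFS tree takes $O(D)$ rounds of \CONGEST, and a minimum spanning tree (MST) takes $\widetilde\Theta(\sqrt n+D)$ rounds~\cite{KP98,PR00,DHK12}.\footnote{A tilde hides factors polylogarithmic in $n$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-C}$ for any desired constant $C$.}
Either tree may have nodes of very large degree, which become bottlenecks when the tree is used for communication.

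In the \emph{bounded-degree minimum spanning tree} problem, we are given a connected graph $G=(V,E)$, edge costs $c_e$, and integer degree bounds $b_v\ge1$.
The objective is
\[
 \mathrm{OPT}=\min\{c(T): T\text{ is a spanning tree with }\deg_T(v)\le b_v\text{ for all }v\in V\}.
\]
The \emph{minimum-degree spanning tree} problem has no costs and asks for the smallest possible maximum degree $\Delta^*$.
Both contain Hamiltonian path as a special case, and both admit very good sequential approximations.
F\"urer and Raghavachari~\cite{FR94} achieve degree $\Delta^*+1$.
Goemans~\cite{Goe06} achieves cost at most $\mathrm{OPT}$ with degrees $b_v+2$, which Singh and Lau~\cite{SL15} improved to $b_v+1$.

Distributed algorithms are far behind.
The best degree known in $\Ot(\sqrt n+D)$ rounds is $O(\Delta^*+\log n)$, without costs~\cite{DHN18}.
This is only a logarithmic approximation when $\Delta^*$ is constant.
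Dinitz, Halld\'orsson, Izumi, and Newport~\cite{DHIN19} proved lower bounds of $\Omt(\sqrt n)$ for deterministic algorithms and $\Omt(n^{1/3})$ for randomized ones.
This leaves two questions.
Can the degree be approximated within a constant factor about as fast as an MST can be computed?
Can randomized algorithms be polynomially faster than that?
We show that the answers are yes and no, respectively.

\subsection{Our Contribution}

In the \CONGEST{} model, the input graph is also the communication network, and each edge carries $O(\log n)$ bits in each direction per synchronous round.
A node initially knows its own bound and the costs of its edges.
At the end, it must know which of its edges belong to the tree.
Costs are nonnegative integers bounded by $\poly(n)$.

\paragraph{Distributed Hardness.}
We first show that randomization does not help to go below $\sqrt n$ rounds.

\begin{theorem}\label{thm:lower}
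Let $\alpha\ge1$ and $C\log n\le D\le n$, for a sufficiently large constant $C$.
A randomized \CONGEST{} algorithm that outputs a spanning tree of maximum degree at most $\alpha\Delta^*$ with probability at least $3/4$ needs $\Omt(\sqrt{n/\alpha}+D)$ rounds on some $n$-node graph with diameter at most $D$ and $\Delta^*\le3$.
\end{theorem}

\paragraph{\CONGEST{} Algorithm for Bounded-Degree Spanning Trees.}
Our main result matches this bound, handles costs, and loses nothing in the cost.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$, and suppose that some spanning tree obeys the bounds $b_v$.
There is a randomized \CONGEST{} algorithm that, in $(\sqrt n+D)\cdot\poly(\log n,1/\eps)$ rounds, computes w.h.p.\ a spanning tree $T$ with
\[
 c(T)\le\mathrm{OPT}\qquad\text{and}\qquad \deg_T(v)\le(1+\eps)b_v+2\quad\text{for all }v\in V.
\]
\end{theorem}

If all bounds are polylogarithmic, we may take $\eps<1/\max_v b_v$ and obtain the guarantee of Goemans in $\Ot(\sqrt n+D)$ rounds.
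For example, in a Hamiltonian network we find a spanning tree of degree at most four, where the previous guarantee was $O(\log n)$.
We can also insist that the output is an exact MST.

\begin{corollary}\label{cor:mdst}
Let $\Delta^*_c$ be the smallest maximum degree of an MST for the costs $c$.
An MST of maximum degree at most $(1+\eps)\Delta^*_c+2$ can be computed w.h.p.\ in $(\sqrt n+D)\cdot\poly(\log n,1/\eps)$ rounds.
In particular, for $c=0$, the degree is at most $(1+\eps)\Delta^*+2$.
\end{corollary}

\paragraph{Matroid Bases with Packing Constraints.}
We derive Theorem~\ref{thm:main} from a statement about an arbitrary matroid on a ground set $E$ of size $m$.
Let $V$ index at most $n$ constraints.
Constraint $v$ consists of a set $\delta(v)\subseteq E$ and a rational bound $b_v\ge1$.
Each element lies in at most $f$ of these sets, where $1\le f\le n$.
For spanning trees, $\delta(v)$ is the set of edges at $v$, and $f=2$.
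We assume that $m$, the bounds, and $1/\eps$ are at most $\poly(n)$, and that input numbers have $O(\log n)$ bits.

We identify sets with their indicator vectors and write $x(A)=\sum_{e\in A}x_e$, $c(x)=\sum_e c_ex_e$, and
\[
 \load_v(x)=x(\delta(v))/b_v .
\]
The \emph{width} of a set $H\subseteq E$ is $\max_v\load_v(H)$.
Let $P(H)$ be the convex hull of the bases of the matroid that are contained in $H$, and define
\begin{equation}\label{eq:lp}
 \val(\lambda)=\min\{c(x):x\in P(E),\ \load_v(x)\le\lambda\text{ for all }v\in V\}.
\end{equation}
Thus $\val(1)$ is the value of the natural LP relaxation.

A \emph{primitive step} is one of the following operations on $O(\log n)$-bit numbers:
computing a minimum-weight basis;
computing one sum over every $\delta(v)$ and reporting a value to its elements;
or computing and broadcasting one global sum or maximum.
Between steps, elements and constraints may toss coins and do arithmetic on their own data.

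\begin{theorem}\label{thm:matroid}
Let $\eps\in(0,1]$, and suppose that \eqref{eq:lp} is feasible for $\lambda=1$.
With $\poly(f,\log n,1/\eps)$ primitive steps, we can compute w.h.p.\ a basis $B$ such that $c(B)\le\lceil\val(1)\rceil$ and $|B\cap\delta(v)|\le(1+\eps)b_v+f$ for all $v\in V$.
\end{theorem}

For comparison, sequential iterated rounding gives $b_v+f-1$ for integer bounds, using exact basic solutions of a sequence of LPs~\cite{KLS12}.
Chekuri, Quanrud, and Torres~\cite{CQT21} list fast algorithms with comparable guarantees as an open problem.
Theorem~\ref{thm:matroid} gives one for polylogarithmic $f$ and $1/\eps$, in any model where the primitive steps are fast.
For instance, the factor $\sqrt n+D$ in Theorem~\ref{thm:main} becomes $D$ on networks excluding a fixed minor, by the $\Ot(D)$-round MST algorithm of~\cite{GH21}.

\subsection{Technique in a Nutshell}

Our starting point is the Santa Claus algorithm of de~Vos \textcircled{r} Wennmann \textcircled{r} Baumecker \textcircled{r} Maus \textcircled{r} Schager~\cite{Santa26}.
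It solves an LP and then sparsifies the solution by \emph{global rounding}.
As long as the fractional edges outnumber the nodes by a constant factor, there are many disjoint short cycles.
Weight can be shifted around all of them simultaneously without changing any degree.
Each such step makes a sizeable fraction of the edges integral, so few steps are needed.

\subsubsection{From Cycles to Random Projections}

We keep the counting argument and the simultaneous rounding, but we cannot keep the cycles.
Shifting weight around a cycle may leave the spanning tree polytope, and the directions that stay inside it need not have small support.

Instead, we draw a random vector $g$ with large entries and project it onto the feasible region.
The projection tends to land on a face of small dimension.
The reason is that the projection follows $g$ at unit speed along every direction of its face, yet it never leaves the unit cube.
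On a face of small dimension, the counting argument of iterated rounding applies almost as it does at a vertex.
It shows that many nodes are left with few edges, so their constraints can be dropped together.

Unlike a vertex, a projection is easy to approximate, because it minimizes a strongly convex function.
Polylogarithmically many MST computations give a convex combination of trees that is close to it.
We sample a few of these trees and delete all other edges.

\subsubsection{Computing a Sparse LP Solution}

The iteration count above depends on the width of the graph.
We therefore start by finding a subgraph of polylogarithmic width that contains a good fractional solution.
The main ingredient is a procedure that, for any edge weights, finds a tree of polylogarithmic width that is essentially as light as every feasible fractional solution.
It repeatedly offers random edges to the current tree and charges a fee for taking them.
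Nodes that take many edges stop receiving offers, and the fees they have paid bound the loss this causes.

\subsubsection{From Approximate to Optimal Cost}

Relaxing the bounds by a factor $1+\eps/4$ lowers the LP value by some amount $s$.
By convexity, no tree of width $\rho$ is cheaper than the LP value by more than $O(\rho s/\eps)$.
Our rounding error is proportional to this difference, and not to the total cost.
Polylogarithmic accuracy therefore makes the error at most $\max\{s,1/4\}$, which is absorbed by the saving or by the integrality of the costs.

\subsubsection{Lower Bound}

We use many long paths, each of which may be attached at Alice's end and at Bob's end.
A small binary tree on top of them keeps the diameter low.
A path attached at neither end must be connected through the binary tree.
In a spanning tree of low degree, the binary tree touches only a few paths.
The output therefore provides a short list of candidates for the intersection in a set-disjointness instance.

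\subsection{Related Work and Other Approaches}

\subsubsection{Distributed and Parallel Low-Degree Trees}

F\"urer and Raghavachari~\cite{FR90} gave an $O(\log n)$-approximation in NC.
The distributed $O(\log n)$-approximations~\cite{DHN18,DHIN19} merge components in $O(\log n)$ phases, each of which may add $\Theta(\Delta^*)$ to a degree.
Chang and Guan~\cite{CG26} recently adapted this method to radio networks.
The bound $O(\Delta^*+\log n)$ of~\cite{DHN18} comes from a parallel form of local search.
A direct distributed implementation of the sequential local search takes $\Omega(n)$ rounds; see the discussion in~\cite{DHN18}.

\subsubsection{Sequential Approximations}

Chekuri, Quanrud, and Torres~\cite{CQT21} solve the LP approximately in near-linear time.
Their randomized rounding gives cost $(1+\eps)\mathrm{OPT}$ and degrees $(1+\eps)b_v+O(\eps^{-2}\log n)$.
They also use the LP solution to sparsify the graph.
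For the problem without costs, faster sequential algorithms were obtained in~\cite{BFW26,BFSW26}.
Trading degree slack for cost goes back to Lagrangian approaches such as~\cite{KR02}.

\subsubsection{Rounding and Optimization Tools}

Dropping a constraint once its support is small, and the count in Lemma~\ref{lem:count}, come from iterated rounding~\cite{SL15,BKN09,KLS12}.
Bansal~\cite{Ban19} exploits slack in this count for a different purpose, namely concentration.
Rounding by projecting a random vector is due to Rothvoss~\cite{Rot17} in discrepancy theory, and approximate projections are used in~\cite{JRT24}.
The relation between the divergence of a projection and the dimension of a face is known in statistics~\cite{MW00}.
Lemma~\ref{lem:face} uses this relation as an approximate substitute for the isolation lemma~\cite{MVV87}.

Our solvers combine the Frank--Wolfe method~\cite{FW56,Jag13} with exponential penalties~\cite{PST95}.
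Section~\ref{sec:oracle} uses the sampling argument of Karger, Klein, and Tarjan~\cite{KKT95} together with threshold greedy selection as in~\cite{KMVV15}.
The lower bound uses the networks and the simulation technique of~\cite{PR00,DHK12}, with paths that can be served from either end as in~\cite{Santa26}.

\subsection{Future Directions}

We do not reach the bound $b_v+1$ of Singh and Lau.
Their counting argument may have only a constant surplus, whereas we need a surplus proportional to the number of constraints.
For polynomially large bounds, we also do not remove the factor $1+\eps$.
Finally, our polylogarithmic factors are large and not optimized, and we know of no efficient way to choose the vector $g$ deterministically.

\subsection{Outline}

Section~\ref{sec:rounding} presents the rounding procedure.
Section~\ref{sec:main} combines it with the LP solver to prove Theorems~\ref{thm:main} and~\ref{thm:matroid}.
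Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:solver} constructs the LP solver.

\section{Sparsifying a Fractional Basis via Global Rounding}\label{sec:rounding}

This section rounds a fractional basis whose support has small width.

\begin{lemma}[Global Rounding]\label{lem:rounding}
Let $H\subseteq E$ have width at most $\rho$, where $1\le\rho\le\poly(n)$, and let $c_H$ be the minimum cost of a basis in $H$.
Suppose we are given $\eps\in(0,1]$ and $x\in P(H)$ with $\load_v(x)\le1$ for all $v$.
With $\poly(f,\rho,\log n,1/\eps)$ primitive steps, we can compute w.h.p.\ a basis $B\subseteq H$ such that
\begin{enumerate}
 \item $|B\cap\delta(v)|\le(1+\eps)b_v+f$ for all $v\in V$; and
 \item $c(B)\le c(x)+\eps\,(c(x)-c_H+1)$.
\end{enumerate}
\end{lemma}

\subsection{Algorithm Overview}

We shrink $H$ in phases.
A constraint $v$ is \emph{active} if $|H\cap\delta(v)|>(1+\eps)b_v+f$.
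Let $W$ be the set of active constraints, and let $S=H\cap\bigcup_{v\in W}\delta(v)$.
A constraint that has become inactive never needs attention again.
We maintain a \emph{witness} $x\in P(H)$ that is cheap and nearly satisfies the active constraints.
Once $W$ is empty, we output a cheapest basis in $H$.

The active constraints are enforced by the convex penalty
\[
 \Pen_{W,\lambda,\beta}(y)=\ln\Big(1+\sum_{v\in W}e^{\beta(\load_v(y)-\lambda)}\Big),
\]
where $\beta>0$.
We use three of its properties.
\begin{itemize}
 \item[(P1)] It is nonnegative, and it is at least $\beta(\load_v(y)-\lambda)$ for each $v\in W$.
 \item[(P2)] It is at most $\ln(n+1)$ if $\load_v(y)\le\lambda$ for all $v\in W$.
 \item[(P3)] Its second derivative in direction $z$ is at most $\beta^2\max_v\load_v(z)^2$.
\end{itemize}
For (P3), note that this derivative is the variance of a random variable with values $0$ and $\beta\load_v(z)$, $v\in W$.

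\subparagraph*{Step 1: Choosing a random target.}
For a point $y$ of a polytope $P\subseteq\R^E$, let
\[
 \Lin(y)=\{z: y\pm tz\in P\text{ for some }t>0\}.
\]
This is the linear space parallel to the smallest face containing $y$.
Write $z_S$ for the restriction of $z$ to $S$, and let $d_S(y)=\dim\{z_S:z\in\Lin(y)\}$.
The next lemma takes the place of cycle rounding.

\begin{lemma}[Random Projection]\label{lem:face}
Let $P\subseteq[0,1]^E$ be a nonempty polytope and $S\subseteq E$.
Let $h(y)=a(y)+\psi(Ay_S)$, where $a$ is affine, $A$ is a matrix with $q$ rows, and $\psi$ is convex and differentiable.
Let $g$ be uniform in $[0,\sigma]^S$.
There is a random variable $\vartheta(g)\ge0$ with $\E[\vartheta(g)]\le|S|/\sigma$ such that, almost surely, every minimizer $y$ of
\[
 \tfrac12\|y_S-g\|_2^2+h(y)
\]
over $P$ satisfies $d_S(y)\le q+\vartheta(g)$.
\end{lemma}

\begin{proof}
Consider any $g\in\R^S$.
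A point $y\in P$ is a minimizer if and only if it minimizes
\[
 L(y')=h(y')-\langle g-y_S,\,y'_S\rangle
\]
over $y'\in P$, because both objectives are convex and have the same gradient at $y$.
If $y$ and $\tilde y$ are minimizers for $g$ and $\tilde g$, adding the two resulting inequalities gives
\begin{equation}\label{eq:monotone}
 \langle y_S-\tilde y_S,\ g-\tilde g\rangle\ \ge\ \|y_S-\tilde y_S\|_2^2 .
\end{equation}
Hence $\pi(g):=y_S$ is well defined and $1$-Lipschitz.
By Rademacher's theorem, its Jacobian $J(g)$ exists almost everywhere.
By \eqref{eq:monotone}, we have $u^{\top}J(g)u\ge0$ for all $u$.
Set $\vartheta(g)=\operatorname{tr}J(g)$.

Fix all coordinates of $g$ except $g_e$.
Then $\pi_e$ is a Lipschitz function of $g_e$ with values in $[0,1]$, so its derivative integrates to at most $1$ over $[0,\sigma]$.
Thus $\E[J(g)_{ee}]\le1/\sigma$, and $\E[\vartheta(g)]\le|S|/\sigma$.

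Now fix $g$ where $J(g)$ exists, and fix a minimizer $y$.
The space
\[
 U=\{z_S:z\in\Lin(y),\ Az_S=0\}
\]
has dimension at least $d_S(y)-q$.
Take $z\in\Lin(y)$ with $Az_S=0$.
For small $|t|$, the point $y+tz$ lies in $P$.
The function $t\mapsto L(y+tz)$ is affine and has a local minimum at $0$, so it is constant.
Therefore $y+tz$ also minimizes $L$.
Since $(g+tz_S)-(y+tz)_S=g-y_S$, the point $y+tz$ is a minimizer for the target $g+tz_S$.
That is, $\pi(g+tz_S)=\pi(g)+tz_S$.
It follows that $J(g)u=u$ for all $u\in U$.
Computing the trace in an orthonormal basis that extends a basis of $U$ gives $\vartheta(g)\ge\dim U$.
\end{proof}

For matroids, a small value of $d_S(y)$ means that the support of $y$ in $S$ is not much larger than the mass of $y$ in $S$.

\begin{lemma}\label{lem:count}
For $P=P(H)$, every $y\in P$ satisfies $\sum_{e\in S:\,y_e>0}(1-y_e)\le d_S(y)$.
\end{lemma}

\begin{proof}
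Let $Y$ be the support of $y$, and let $r$ be the rank function.
By Edmonds' theorem~\cite{Edm70}, $P(Y)$ consists of the nonnegative vectors $x$ supported on $Y$ with $x(Y)=r(Y)$ and $x(T)\le r(T)$ for all $T\subseteq Y$.
Call $T\subseteq Y$ \emph{tight} if $y(T)=r(T)$.
By submodularity, tight sets are closed under union and intersection.

Take a maximal chain $\emptyset=T_0\subsetneq\dots\subsetneq T_j=Y$ of tight sets, with layers $C_i=T_i\setminus T_{i-1}$.
Each $y(C_i)$ is a positive integer.
Every tight set $T$ is a union of layers, since otherwise some set $T_{i-1}\cup(T\cap T_i)$ would refine the chain.
Hence $\Lin(y)$ contains every vector that is supported on $Y$ and sums to zero on each layer.

Restrict these vectors to $S$.
A layer $C_i\subseteq S$ contributes $|C_i|-1\ge|C_i|-y(C_i)$ dimensions.
Any other layer contributes $|C_i\cap S|$ dimensions.
In both cases the contribution is at least $\sum_{e\in C_i\cap S}(1-y_e)$.
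\end{proof}

\subparagraph*{Step 2: Approximating the projection.}
We use the Frank--Wolfe method in the following standard form.
Appendix~\ref{app:fw} contains the proof.

\begin{lemma}[\cite{FW56,Jag13}]\label{lem:fw}
Let $\mathcal B$ be a family of bases, let $x^\circ\in\R^E$, and let $F$ be smooth and convex.
Suppose that, for all $y,y'\in\operatorname{conv}\mathcal B$, the second derivative of $F$ in direction $y-y'$ is everywhere at most $\Gamma$.
Suppose that an oracle, given $y\in\operatorname{conv}\mathcal B$, returns $B\in\mathcal B$ with $\langle\nabla F(y),B-x^\circ\rangle\le\xi$.
Starting from any member of $\mathcal B$, with $t\ge1$ oracle calls we obtain an explicit convex combination $\hat y$ of the returned bases such that
\[
 F(\hat y)\le F(x^\circ)+\xi+\frac{2\Gamma}{t+2}.
\]
\end{lemma}

\subparagraph*{Step 3: Deleting elements.}
The approximate projection may be positive where the exact projection is zero, but its total mass there is small.
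We sample a few bases from the convex combination.
Their union is the new set $H$, and their average is the new witness.

\subsection{Full Algorithm and Proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $\bar c(y)=c(y)-c_H+1$, where $c_H$ always refers to the initial set $H$.
Then $1\le\bar c\le\poly(n)$ on $P(H)$.
For a sufficiently large constant $C$, set
\begin{gather*}
 R=\Big\lceil\frac{Cf\ln n}{\eps}\Big\rceil,\qquad
 \theta=\frac{\eps}{4R},\qquad
 k=\Big\lceil\frac{C\rho^2\ln n}{\theta^2}\Big\rceil,\qquad
 \sigma=\frac{8f\rho}{\eps},\qquad
 \eta=\frac1{k\sigma},\\
 Q=\sigma^2+\ln(n+1)+1,\qquad \Lambda=Q/\theta,\qquad \beta=2\Lambda/\theta .
\end{gather*}
A \emph{trial} consists of at most $R$ phases, numbered $j=0,\dots,R-1$.
At the start of phase $j$, the witness $x\in P(H)$ satisfies
\begin{equation}\label{eq:invariant}
 \load_v(x)\le\lambda:=1+2j\theta\qquad\text{for all }v\in W.
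\end{equation}
The trial succeeds as soon as $W$ is empty.
If $W$ is not empty, then $N:=|S|$ satisfies $1\le N\le\rho\,b(W)$, where $b(W)=\sum_{v\in W}b_v$.

\subparagraph{Step 1: Choosing a random target.}
Draw $g$ uniformly from $[0,\sigma]^S$, and define
\[
 F(y)=\frac{\|y_S-g\|_2^2}{2N}+\Lambda\,\frac{\bar c(y)}{\bar c(x)}+\Pen_{W,\lambda,\beta}(y).
\]
Let $y^*$ minimize $F$ over $P(H)$.
This point is used only in the analysis.
By (P2) and \eqref{eq:invariant}, we have $F(y^*)+1\le F(x)+1\le\Lambda+Q\le2\Lambda$.
All three terms of $F$ are nonnegative on $P(H)$.
Using (P1), we conclude that every $y\in P(H)$ with $F(y)\le F(y^*)+1$ satisfies
\begin{equation}\label{eq:near}
 \bar c(y)\le(1+\theta)\,\bar c(x)
 \qquad\text{and}\qquad
 \load_v(y)\le\lambda+\theta\le1+\eps/2\quad\text{for all }v\in W.
\end{equation}
On $P(H)$, the penalty depends on only $|W|$ linear functions of $y_S$.
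We apply Lemma~\ref{lem:face} to $N\cdot F$, followed by Lemma~\ref{lem:count}, and obtain almost surely
\begin{equation}\label{eq:sparse}
 \sum_{e\in S:\,y^*_e>0}(1-y^*_e)\le|W|+\vartheta(g),
 \qquad\text{where }\E[\vartheta(g)]\le N/\sigma .
\end{equation}

\subparagraph{Step 2: Approximating the projection.}
We apply Lemma~\ref{lem:fw} to the family of all bases in $H$, with $x^\circ=y^*$.
By (P3), we may take $\Gamma=1+\beta^2\rho^2$.
The oracle computes a minimum-weight basis in $H$, where the weights are the entries of the gradient, rounded so that $\xi=\eta^2/4$.
After $\lceil8\Gamma/\eta^2\rceil$ calls, we have a point $\hat y$ with $F(\hat y)\le F(y^*)+\eta^2/2$.
In particular, $\hat y$ satisfies \eqref{eq:near}.

The optimality of $y^*$ and the quadratic term give $F(\hat y)-F(y^*)\ge\|\hat y_S-y^*_S\|_2^2/(2N)$.
By Cauchy--Schwarz,
\begin{equation}\label{eq:close}
 \|\hat y_S-y^*_S\|_1\le\eta N .
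\end{equation}

\subparagraph{Step 3: Deleting elements.}
Sample $k$ bases independently from the convex combination $\hat y$.
Let $H'$ be their union and $x'$ their average.
Then $x'\in P(H')$, and by \eqref{eq:near},
\begin{equation}\label{eq:cost}
 \E[\bar c(x')]\le(1+\theta)\,\bar c(x).
\end{equation}
Every load of a sampled basis lies in $[0,\rho]$.
By Hoeffding's inequality, the probability that $\load_v(x')>\lambda+2\theta$ for some $v\in W$ is at most $n\exp(-2k\theta^2/\rho^2)\le n^{1-2C}$.
If this happens, we abort the trial.
Otherwise we continue with $H'$ and $x'$.
The new active set $W'$ is contained in $W$, so \eqref{eq:invariant} is maintained.

\subparagraph{Quantifying the progress of a phase.}
Let $Z=\{e\in S\cap H':y^*_e=0\}$.
Given $g$, an element $e$ belongs to $H'$ with probability at most $k\hat y_e$.
Hence \eqref{eq:close} gives $\E|Z|\le k\eta N=N/\sigma$.
For $v\in W$, define
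\[
 X_v=|Z\cap\delta(v)|+\sum_{e\in\delta(v):\,y^*_e>0}(1-y^*_e)\ \ge\ 0 .
\]
By \eqref{eq:near},
\[
 |H'\cap\delta(v)|\le y^*(\delta(v))+X_v\le(1+\eps/2)b_v+X_v .
\]
So every constraint that stays active has $X_v>f+\eps b_v/2$.

Consider the potential $\Phi(W)=f|W|+\eps\,b(W)/2$.
Each element lies in at most $f$ constraints, so \eqref{eq:sparse} yields
\[
 \Phi(W')\le\sum_{v\in W}X_v\le f\big(|W|+\vartheta(g)+|Z|\big).
\]
We take expectations, and use $N\le\rho\,b(W)$ and $\Phi(W)\le\frac32f\,b(W)$:
\[
 \E[\Phi(W')]\le f|W|+\frac{2fN}{\sigma}
 \le\Phi(W)-\frac{\eps}{4}\,b(W)
 \le\Big(1-\frac{\eps}{6f}\Big)\Phi(W).
\]
Initially $\Phi\le\poly(n)$, and $\Phi\ge1$ whenever $W$ is nonempty.
By Markov's inequality, the trial is still running after $R$ phases with probability at most $\poly(n)\cdot n^{-C/6}$.
For large $C$, the total probability that a trial does not succeed is therefore at most $\eps/8$.

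\subparagraph{Bounding the cost.}
A successful trial outputs a cheapest basis $B$ in the final set $H$.
This basis satisfies the first claim, and it costs no more than the final witness.
Let $\Xi=\bar c(B)$ if the trial succeeds, and $\Xi=0$ otherwise.
With $x$ denoting the initial witness again, \eqref{eq:cost} gives
\[
 \E[\Xi]\le(1+\theta)^R\,\bar c(x)\le(1+\eps/2)\,\bar c(x).
\]
By Markov's inequality, $\Xi\le(1+\eps)\bar c(x)$ with probability at least $\eps/4$.
Thus, with probability at least $\eps/8$, the trial succeeds and satisfies the second claim.
We run $O(\log n/\eps)$ independent trials and return the cheapest output.
Every parameter above, including $1/\eta$, is at most $\poly(f,\rho,\log n,1/\eps)$, and so is the number of primitive steps.
\end{proof}

\section{Distributed Bounded-Degree Spanning Trees}\label{sec:main}

We first state the guarantee of the LP solver.
We then round its solution, and finally specialize to spanning trees.

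\subsection{The LP Relaxation}

Let $\lambda_0=1+\eps/4$, and let $s=\val(1)-\val(\lambda_0)\ge0$ be the saving obtained by relaxing the bounds.
Let $\gamma$ be the smallest power of two with $\gamma\ge\max\{s,1/2\}$.
The function $\val$ is convex, so
\begin{equation}\label{eq:slope}
 \val(\lambda)\ge\val(\lambda_0)-\frac{4\gamma}{\eps}(\lambda-\lambda_0)\qquad\text{for all }\lambda\ge\lambda_0 .
\end{equation}
Section~\ref{sec:solver} proves the following lemma.

\begin{lemma}[Sparse LP Solution]\label{lem:solver}
Given $\gamma$, with $\poly(f,\log n,1/\eps)$ primitive steps we can compute w.h.p.\ a set $H\subseteq E$ and a point $x\in P(H)$ such that
\begin{enumerate}
 \item $H$ has width at most $\rho$, where $2\le\rho\le\poly(f,\log n,1/\eps)$;
 \item $\load_v(x)\le1+\eps/2$ for all $v\in V$; and
 \item $c(x)\le\val(\lambda_0)+\gamma/4$.
\end{enumerate}
\end{lemma}

\subsection{Computing an Integral Basis}

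\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Suppose first that $\gamma$ is known, and compute $H$ and $x$ by Lemma~\ref{lem:solver}.
Every basis in $H$ has width at most $\rho$.
By \eqref{eq:slope}, we get $c_H\ge\val(\rho)\ge\val(\lambda_0)-4\gamma\rho/\eps$, and hence
\[
 c(x)-c_H+1\le\frac\gamma4+\frac{4\gamma\rho}{\eps}+2\gamma\le\frac{7\gamma\rho}{\eps}.
\]
Apply Lemma~\ref{lem:rounding} with the bounds $(1+\eps/2)b_v$ and the accuracy $\eps'=\eps/(28\rho)$.
The resulting basis $B$ satisfies
\[
 |B\cap\delta(v)|\le(1+\eps')(1+\eps/2)b_v+f\le(1+\eps)b_v+f
\]
for all $v$, and
\[
 c(B)\le c(x)+\gamma/4\le\val(1)-s+\gamma/2 .
\]
Either $\gamma=1/2$ or $\gamma\le2s$, so $c(B)\le\val(1)+1/4$.
As $c(B)$ is an integer, $c(B)\le\lceil\val(1)\rceil$.

There are $O(\log n)$ possible values of $\gamma$.
We run the algorithm for each of them, with the same limit on the number of steps.
We discard outputs that violate the required bounds and return the cheapest remaining basis.
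\end{proof}

\subsection{Proof of the Round Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $b_v\le n-1$.
We may then also assume that $\eps\ge1/n$, since smaller values give the same integer degree bounds.
Apply Theorem~\ref{thm:matroid} to the graphic matroid of $G$, with $f=2$.
Since $\mathrm{OPT}$ is an integer, $\lceil\val(1)\rceil\le\mathrm{OPT}$.

Node $v$ simulates constraint $v$.
The data of an edge is stored at both endpoints, and the endpoint with the smaller identifier tosses its coins.
A sum over $\delta(v)$ is local to $v$.
A global sum, maximum, or broadcast takes $O(D)$ rounds on a BFS tree.
The root of this tree also draws and broadcasts the indices sampled in Step~3.
A minimum-weight basis is an MST, which takes $O(\sqrt n\log^*n+D)$ rounds~\cite{KP98}.
To compute an MST of a connected spanning subgraph, we give all other edges a very large weight, so only the diameter of $G$ matters.
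Every primitive step thus takes $\Ot(\sqrt n+D)$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mdst}]
Run Theorem~\ref{thm:main} with accuracy $\eps/3$ for every uniform bound $b=\lfloor(1+\eps/3)^j\rfloor\le2n$, $j\ge0$.
Among the outputs that are MSTs, keep one of smallest maximum degree.
Some bound lies between $\Delta_c^*$ and $(1+\eps/3)\Delta_c^*$.
For this bound, the output is an MST of maximum degree at most $(1+\eps/3)^2\Delta_c^*+2\le(1+\eps)\Delta_c^*+2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We prove the two terms of Theorem~\ref{thm:lower} separately.
Both arguments allow shared randomness.

\subsection{\CONGEST{} Model}

In \emph{unique set disjointness}, Alice holds $X\subseteq[k]$ and Bob holds $Y\subseteq[k]$, with the promise $|X\cap Y|\le1$.
Deciding whether the sets intersect, with error at most $1/4$, requires $\Omega(k)$ bits of communication even with shared randomness~\cite{Raz92}.

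\paragraph{Construction.}
Let $\ell\ge6$ be such that $\ell+2$ is a power of two.
Take nodes $p_{i,j}$ for rows $i\in[k]$ and columns $j=0,\dots,\ell+1$, and add the following.
\begin{itemize}
 \item For each $i$, a path $P_i=(p_{i,1},\dots,p_{i,\ell})$.
 \item Two \emph{spines}, which are paths through column $0$ and through column $\ell+1$.
 \item The edge $p_{i,0}p_{i,1}$ if $i\notin X$, and the edge $p_{i,\ell}p_{i,\ell+1}$ if $i\notin Y$.
 \item A complete binary tree with leaves $h_0,\dots,h_{\ell+1}$ from left to right, where $h_j$ is adjacent to all nodes of column $j$.
\end{itemize}
To reach exactly $n$ nodes, attach a balanced binary tree of padding nodes to the root by one edge.
The diameter is $O(\log n)$.

Under the promise, $\Delta^*\le3$.
To see this, take the binary trees, the spines, and all paths $P_i$.
Attach an end of each spine to the leaf of its column.
Attach each $P_i$ with $i\notin X\cap Y$ to one spine.
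If there is an $i\in X\cap Y$, attach $P_i$ by the edge $p_{i,1}h_1$.

\paragraph{Hardness.}
The following is the simulation argument of~\cite{PR00,DHK12} for this graph.

\begin{lemma}\label{lem:simulation}
If an algorithm stops after $T\le(\ell-3)/2$ rounds, then Alice and Bob can exchange $O(T\log^2n)$ bits so that the output of each leaf $h_j$ is known to one of them.
\end{lemma}

\begin{proof}
Let $A_t$ consist of the columns $j\le\ell-1-t$, their leaves $h_j$, all ancestors of these leaves, and the padding nodes.
Define $B_t$ in the same way from the columns $j\ge2+t$.
We maintain that, after round $t$, Alice knows the states of $A_t$ and Bob knows those of $B_t$.
This holds for $t=0$, because the initial states in $A_0$ do not depend on $Y$, and those in $B_0$ do not depend on $X$.

To update $A_{t+1}$, Alice needs the messages that it receives from outside $A_t$.
Each such message is sent by a child of an ancestor of $h_{\ell-1-t}$, so there are $O(\log n)$ of them.
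All leaves below such a sender have index at least $\ell-t\ge2+t$.
The sender therefore lies in $B_t$, and Bob can supply the message.
The update of $B_{t+1}$ is symmetric.
Finally, $A_T\cup B_T$ contains every leaf.
\end{proof}

\begin{lemma}\label{lem:sqrt}
Every algorithm as in Theorem~\ref{thm:lower} needs $\Omt(\sqrt{n/\alpha})$ rounds.
\end{lemma}

\begin{proof}
Let $k=\lceil C_0\alpha\ell\log n\rceil$ for a large constant $C_0$, and choose $\ell$ as large as possible such that the construction has at most $n$ nodes before padding.
Then $\ell=\Theta(\sqrt{n/(\alpha\log n)})$.
If no $\ell\ge6$ fits, the claim is trivial.

Suppose that the algorithm stops after $T\le(\ell-3)/2$ rounds, and let the players simulate it.
If some leaf outputs more than $3\alpha$ edges, they answer ``disjoint''.
Otherwise they list the rows $i$ such that one of $h_1,\dots,h_\ell$ outputs an edge to $P_i$.
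There are at most $3\alpha\ell$ such rows.
They exchange the list and their input bits for these rows, and answer ``intersecting'' exactly if they find a common element.

On disjoint inputs, the answer is always correct.
If $X\cap Y=\{i\}$, all edges leaving $P_i$ end at $h_1,\dots,h_\ell$, so every spanning tree uses one of them.
The answer is then correct whenever the algorithm succeeds.
Consequently,
\[
 O(T\log^2n+\alpha\ell\log n)\ge\Omega(k).
\]
For large $C_0$, this gives $T=\Omega(\ell/\log n)$.
\end{proof}

\subsection{\LOCAL{} Model}

The diameter term holds even if messages are unbounded.

\begin{lemma}\label{lem:diameter}
Let $C\log n\le D\le n$.
Computing any spanning tree with probability at least $3/4$ takes $\Omega(D)$ rounds on some $n$-node graph with maximum degree at most three and diameter at most $D$.
\end{lemma}

\begin{proof}
Let $G$ be a cycle of length $2\lfloor D/4\rfloor$, with a balanced binary tree on the remaining nodes attached by one edge.
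Let $e_1$ and $e_2$ be opposite edges of the cycle.
The graphs $G$, $G-e_1$, and $G-e_2$ all have diameter at most $D$, and the last two are trees.

If the number of rounds is a sufficiently small fraction of $D$, no node sees an endpoint of both edges.
The nodes that see no endpoint of $e_i$ have the same joint output distribution in $G$ as in $G-e_i$.
So, with probability at least $3/4$, they all keep all their edges.
By a union bound, the output on $G$ contains the whole cycle with probability at least $1/2$, a contradiction.
\end{proof}

Lemmas~\ref{lem:sqrt} and~\ref{lem:diameter} together prove Theorem~\ref{thm:lower}.

\section{Solver for the Bounded-Degree LP}\label{sec:solver}

It remains to prove Lemma~\ref{lem:solver}.
A minimum-weight basis may have polynomial width, which would make $\Gamma$ in Lemma~\ref{lem:fw} too large.
We use the following oracle instead.

\begin{lemma}[Low-Width Oracle]\label{lem:oracle}
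Let $x^\circ\in P(E)$ be an unknown point with $\load_v(x^\circ)\le2$ for all $v$.
Given $O(\log n)$-bit weights $w\in[0,M]^E$, where $M\le\poly(n)$, we can compute w.h.p.\ a basis $B$ of width at most $\rho_0=O(f\log^3n)$ with $w(B)\le w(x^\circ)+1/2$.
This takes $O(f\log^3n)$ primitive steps.
\end{lemma}

\subsection{Reducing the LP to the Oracle}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Let $x^\circ$ attain $\val(\lambda_0)$.
Set $Q=\ln(n+1)+2$ and $\beta=20Q/\eps$, and define
\[
 F(y)=\frac{4Q}{\gamma}\,c(y)+\Pen_{V,\lambda_0,\beta}(y).
\]
The entries of $\nabla F$ lie in $[0,\poly(n)]$.
We apply Lemma~\ref{lem:fw} to the family of bases of width at most $\rho_0$.
By (P3), we may take $\Gamma=\beta^2\rho_0^2$.
Lemma~\ref{lem:oracle}, applied to the rounded gradient, is an oracle with $\xi=1$.
Applied to zero weights, it also provides the starting basis.

Make $t=\lceil2\Gamma\rceil$ calls.
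Let $x$ be the resulting point, and let $H$ be the union of the returned bases.
Then $x\in P(H)$, and $H$ has width at most $\rho=t\rho_0$.
By (P2),
\begin{equation}\label{eq:solver}
 \frac{4Q}{\gamma}\,c(x)+\Pen_{V,\lambda_0,\beta}(x)\le F(x^\circ)+2\le\frac{4Q}{\gamma}\val(\lambda_0)+Q .
\end{equation}
The penalty is nonnegative, so $c(x)\le\val(\lambda_0)+\gamma/4$.

Suppose that the largest load of $x$ is $\lambda_0+u$ with $u>0$.
By \eqref{eq:slope}, we have $c(x)\ge\val(\lambda_0)-4\gamma u/\eps$.
Together with (P1) and \eqref{eq:solver}, this gives $\beta u\le Q+16Qu/\eps$.
Hence $u\le\eps/4$, and all loads are at most $1+\eps/2$.
\end{proof}

\subsection{Implementing the Oracle}\label{sec:oracle}

We now prove Lemma~\ref{lem:oracle}.

\subsubsection{Algorithm}

Take any basis, and add to the matroid a parallel \emph{dummy} copy of each of its elements.
Dummies have weight $mM+1$ and belong to no constraint.
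The algorithm maintains a basis $B$, which initially consists of the dummies.
A minimum-weight basis of the extended matroid can be computed in the original one, by keeping the preferred available copy of each element.

The \emph{fees} are the numbers $\tau=2^j/(4m)$ for $j=0,1,\dots$, up to the first one that is at least $mM+1$.
There are $O(\log n)$ of them.
A \emph{pass} with fee $\tau$ starts with a counter $a_v=0$ for each constraint.
We call $v$ \emph{closed} once $a_v\ge b_v$.
For $i=0,\dots,\lceil\log_2m\rceil$, the pass performs the following \emph{update} with $p=\min\{1,2^i/m\}$.
\begin{enumerate}
 \item Call $e\in E\setminus B$ \emph{eligible} if it lies in no closed constraint.
 Put each eligible element into a set $I$, independently with probability $p$.
 \item Compute a minimum-weight basis $B'\subseteq B\cup I$, using the modified weights $w_e$ on $B$ and $w_e+\tau$ on $I$.
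 Break ties in favor of $B$, and then by identifiers.
 \item Call the elements of $B'\cap I$ \emph{accepted}.
 Add $|B'\cap I\cap\delta(v)|$ to each $a_v$, and replace $B$ by $B'$.
\end{enumerate}
A \emph{sweep} consists of one pass for each fee.
The algorithm performs $\Theta(f\log n)$ sweeps and returns $B$.
This amounts to $O(f\log^3n)$ primitive steps.

\subsubsection{Correctness}

For an element $e$, define
\[
 \gain_B(e)=\inf\big\{t: e\text{ is spanned by }\{e'\in B:w_{e'}\le t\}\big\}-w_e .
\]
Elements of $B$ have gain zero, and no gain exceeds $mM+1$.
An update has three properties.
\begin{itemize}
 \item[(U1)] \emph{No gain increases.}
 For every $t$, the elements of $B'$ with modified weight at most $t$ span all elements of $B$ with weight at most $t$.
 Their true weights are also at most $t$.
 \item[(U2)] \emph{Every accepted element had gain greater than $\tau$.}
 Otherwise it would be spanned by elements of $B$ that precede it in the greedy order.
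 \item[(U3)] \emph{The weight $w(B)$ drops by at least $\tau$ per accepted element.}
 Indeed, comparing modified weights gives $w(B')+\tau|B'\cap I|\le w(B)$.
\end{itemize}

\begin{lemma}\label{lem:pass}
At the end of a pass with fee $\tau$, every element that lies in no closed constraint has gain at most $\tau$.
Moreover, w.h.p., $a_v=O(b_v\log n)$ for all $v$.
\end{lemma}

\begin{proof}
Call an element \emph{live} if it lies in no closed constraint and has gain greater than $\tau$.
By (U1), dummies are never live, and the set of live elements only shrinks during the pass.
Every live element is eligible.

View an update as the greedy algorithm scanning $B$ and all eligible elements in order of modified weight.
The coin of an eligible element is tossed when the scan reaches it.
Call an eligible element \emph{light} if it is not spanned by the elements selected before it.
A light element is accepted exactly when its coin comes up heads.
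An eligible element $e$ that is not light is spanned by elements of $B'$ of weight at most $w_e+\tau$.
Hence every element that is live after the update was light and had tails.
The last update has $p=1$, so it leaves no live element.
This proves the first claim.

Let $K=C\ln n$ for a large constant $C$.
Whether an element is light is determined before its coin is tossed.
So the coins of the successive light elements of $\delta(v)$ are independent, each with heads probability $p$.
By a Chernoff bound, the first $\lceil Kb_v/p\rceil$ coins of such a sequence contain at least $b_v$ heads w.h.p.
Thus, w.h.p., either $v$ is closed after the update, or $\delta(v)$ has at most $Kb_v/p$ light elements.
In both cases, at most $Kb_v/p$ elements of $\delta(v)$ remain live.

The next update samples with probability at most $2p$, and by (U2) it accepts only live elements.
By another Chernoff bound, it increases $a_v$ by at most $4Kb_v$ w.h.p.
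The same holds for the first update, which samples at most one element in expectation.
A counter stops growing once it reaches $b_v$, so $a_v\le(4K+1)b_v$.
\end{proof}

\begin{lemma}\label{lem:sweep}
If a sweep turns $B_0$ into $B_1$, then
\[
 w(B_1)-w(x^\circ)-\tfrac14\le4f\,\big(w(B_0)-w(B_1)\big).
\]
\end{lemma}

\begin{proof}
Let $\tau_v$ be the largest fee for which $v$ became closed during the sweep, or $0$ if there is none.
In that pass, at least $b_v$ elements of $\delta(v)$ were accepted.
Each acceptance is counted by at most $f$ constraints, so (U3) gives
\begin{equation}\label{eq:fees}
 \sum_v b_v\tau_v\le f\,\big(w(B_0)-w(B_1)\big).
\end{equation}
For an element $e$, let $\tau(e)$ be the maximum of $1/(4m)$ and of the values $2\tau_v$ with $e\in\delta(v)$.
By (U2), nothing is accepted at the largest fee, so $\tau(e)$ is one of the fees.
No constraint containing $e$ became closed in the pass with fee $\tau(e)$.
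Lemma~\ref{lem:pass} and (U1) therefore give $\gain_{B_1}(e)\le\tau(e)$.

Give weight $w_e$ to each $e\in B_1$, and weight $w_e+\tau(e)$ to every other element.
Each element outside $B_1$ is now spanned by elements of $B_1$ that are no heavier than itself.
So $B_1$ is a minimum-weight basis for these weights.
Comparing it with $x^\circ$, which is a convex combination of bases, we get
\[
 w(B_1)\le w(x^\circ)+\sum_{e\in E}x^\circ_e\,\tau(e)
 \le w(x^\circ)+\frac14+\sum_v2\tau_v\,x^\circ(\delta(v)).
\]
Since $x^\circ(\delta(v))\le2b_v$, the claim follows from \eqref{eq:fees}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Let $\phi(B)=w(B)-w(x^\circ)-1/4$.
Lemma~\ref{lem:sweep} says that $\phi(B_1)\le\frac{4f}{4f+1}\phi(B_0)$.
Initially $\phi\le\poly(n)$, so after $\Theta(f\log n)$ sweeps we have $w(B)\le w(x^\circ)+1/2$.
This is less than $mM+1$, so $B$ contains no dummy.
Every element of $B$ was therefore accepted in one of the $O(f\log^2n)$ passes.
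By Lemma~\ref{lem:pass}, the width of $B$ is $O(f\log^3n)$ w.h.p.
\end{proof}

\appendix

\section{Deferred Proofs and Finite Precision}\label{app:fw}

\begin{proof}[Proof of Lemma~\ref{lem:fw}]
Let $y_0$ be the starting basis.
For $i\ge0$, let $B_i$ be the answer of the oracle at $y_i$, and set
\[
 y_{i+1}=y_i+\kappa_i(B_i-y_i),\qquad\kappa_i=\frac2{i+2}.
\]
By convexity, $\langle\nabla F(y_i),B_i-y_i\rangle\le F(x^\circ)-F(y_i)+\xi$.
Write $\Delta_i=F(y_i)-F(x^\circ)-\xi$.
Taylor's theorem gives
\[
 \Delta_{i+1}\le(1-\kappa_i)\Delta_i+\kappa_i^2\,\Gamma/2 .
\]
Since $\kappa_0=1$, we have $\Delta_1\le\Gamma/2\le2\Gamma/3$.
If $\Delta_i\le2\Gamma/(i+2)$, then
\[
 \Delta_{i+1}\le\frac{2\Gamma(i+1)}{(i+2)^2}\le\frac{2\Gamma}{i+3}.
\]
The lemma follows with $\hat y=y_t=\sum_{i=0}^{t-1}\frac{2(i+1)}{t(t+1)}B_i$.
\end{proof}

\paragraph{Finite precision.}
The iterates $y_i$, the witnesses, and their loads and costs are rational numbers with $O(\log n)$ bits, and they are stored exactly.
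Only the gradients are approximated.
The gradient of the penalty is a ratio of exponentials.
After subtracting the largest exponent (including the exponent $0$ of the constant term), its denominator lies in $[1,n+1]$ and is obtained by one global sum.
Thus $O(1)$ primitive steps give every gradient entry with additive error $n^{-C}$, for any constant $C$.
Only the first $O(\log n)$ bits of each $g_e$ are needed for this, although the analysis treats $g$ as a real vector.

Such an error changes $\langle\nabla F(y),B-x^\circ\rangle$ by at most $mn^{-C}$.
For large $C$, this is covered by the value of $\xi$ in both applications of Lemma~\ref{lem:fw}.
All bases have the same size, so weights can be shifted to be positive before a basis computation.

\end{document}
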